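# Breiman's random forest is inconsistent in every dimension d ≥ 2, even with subsampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Breiman's original random forest: bootstrap resampling, random candidate coordinates, CART splits at midpoints, and a fixed node size. For every $d\ge2$, we prove that it is inconsistent under uniform covariates and sufficiently rare binary responses. It underestimates the mean response by a constant factor, however large the sample and however many trees are averaged. This happens even when the response is independent of the covariates, and subsampling does not remove the bias.

## 1. Introduction

### The algorithm

Let $(X_i,Y_i)_{i\le n}$ be i.i.d., with $X$ uniform on $[0,1]^d$, $Y\in\{0,1\}$ and $m(x)=\mathbb E[Y\mid X=x]$. Call observations with label 1 *positives* and the others *negatives*. A tree of Breiman's forest [7] is grown as follows.

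1. Draw $n'=n$ observations with replacement. We also allow drawing $n'\le n$ observations without replacement, where $n'\to\infty$. The *weight* of an observation is the number of times it is drawn. Observations of weight zero are discarded.
2. A node is a leaf if its labels all agree or if it holds at most $s$ observations, counted with or without multiplicity.
3. At any other node, draw `mtry` candidate coordinates uniformly without replacement. Among cuts in these coordinates placed midway between consecutive observations, maximize the *score*
$$S_L^2/N_L+S_R^2/N_R .$$
Here $N$ is the total weight of a child and $S$ is the weight of its positives. This is equivalent to both the squared-error and the Gini criterion.
4. The prediction $T(x)$ is the weighted mean label, or the majority label, in the leaf containing $x$.

Each address in the binary tree has an independent *seed*, which supplies the candidate set and breaks ties. Tied cuts are listed by coordinate and then by threshold. One is chosen by any rule depending only on the seed and on the list of their coordinates. This covers taking the first, the last, or a random one.

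The forest $F_n$ is the average of any number of trees. An infinite forest is the conditional expectation of $T$ given the data.

### The result

**Theorem.** For every $d\ge2$ and $\Lambda\ge1$ there is $c=c(d,\Lambda)>0$ with the following property. For every $s\ge1$ there is $p_0>0$ such that, if
$$1\le\mathtt{mtry}<d,\qquad 0<p\le p_0,\qquad p\le m(x)\le\Lambda p\ \text{ for all }x,$$
then for some $b>0$ and all large $n$,
$$\mathbb P\Big(\int T>(1-c)\,\mathbb EY\Big)\le e^{-bn'}.\tag{1}$$
Consequently, whatever the number of trees,
$$\limsup_n\mathbb EF_n(X)\le(1-c)\,\mathbb EY,\qquad \liminf_n\mathbb E\big(F_n(X)-m(X)\big)^2\ge c^2(\mathbb EY)^2,$$
and $\|F_n-m\|_{L^1}\ge c\,\mathbb EY/2$ with probability tending to one.

The distribution is fixed as $n\to\infty$, and $m$ may be constant. The theorem covers the usual defaults $\mathtt{mtry}=\max(1,\lfloor d/3\rfloor)$, $s=5$ and $\mathtt{mtry}=\lfloor\sqrt d\rfloor$, $s=1$.

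It does not cover `mtry` $=d$, Gaussian noise, or lower bounds on the size of children. It concerns regression and probability estimation, not misclassification risk. I have not computed $c$ or $p_0$.

### Previous results

Whether Breiman's forest is consistent is a long-standing question; see [5].

The strongest negative result I know is due to Chetverikov, Shaikh and Wilhelm [10]. They prove inconsistency of bootstrap forests with fixed node size and a **single covariate**, under mild distributional assumptions. There the nearest observation keeps a fixed share of the forest's weight, so the variance does not vanish. They also give a one-dimensional example with asymptotic bias, and they suggest subsampling as a possible remedy for the inconsistency.

Earlier negative results concern non-adaptive trees [15, 19], failure of universal consistency for certain forest classifiers [4], or pointwise and uniform error [9]. Wager [20] observed bias near the edges of the cube in simulations. Phelps, Lizotte and Woolford [16] study finite-sample bias of single trees.

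CART forests of limited depth are consistent under structural assumptions on $m$ [11, 13, 18]. Deep forests can be consistent when the splits ignore the responses that are averaged [3, 17, 21].

For fully grown, subsampled CART forests, Scornet, Biau and Vert [18, Theorem 2] prove consistency in additive models. They need a hypothesis (H2) on the dependence between the noise and the partition, and they leave its validity open. They work with Gaussian noise and note the extension to sub-Gaussian noise.

**What is new.** The theorem proves integrated inconsistency of the unmodified algorithm in every dimension $d\ge2$, with uniform covariates. It also holds at every subsampling rate. In particular, for bounded noise, the conclusion of [18, Theorem 2] is false without (H2).

### The idea

Arlot and Genuer [2] showed that the bias surviving in a large forest is the mean *signed* error of one tree. For partitions independent of the data, they computed it from the expected distances between a point and the faces of its cell. Our calculation also involves such distances, at the positive observations.

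Here is the heuristic. Suppose negatives have a large intensity $\rho$. CART isolates a positive by two parallel cuts, each bisecting an empty slab of mean volume $1/\rho$. If these cuts are consecutive, the leaf has mean volume $1/\rho$, as unbiasedness requires.

Feature subsampling can force a transverse cut between them. If that cut multiplies the cross-section by $r<1$, the mean leaf volume becomes $(1+r)/(2\rho)$. All these errors have the same sign, so averaging cannot cancel them.

The difficulty is that CART partitions depend on the data. We show that, given the positives and the seeds, the combinatorial tree lies in a family of small entropy. Relative to the negatives, it is then close enough to a purely random partition to justify the calculation.

## 2. Setup

### Poissonization

A subsample is a Poisson sample of mean size $\lambda=n'$ conditioned on its size. For the bootstrap, take a Poisson$(n)$ number of observations with independent Poisson$(1)$ weights, and condition both their number and their total weight to be $n$. Before conditioning, the observations of nonzero weight form a Poisson sample of mean size $\lambda=(1-e^{-1})n$.

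Both conditioning events have probability at least a constant times $1/n'$. It therefore suffices to prove (1) for a Poisson sample. Its weights $w$ are i.i.d. positive integers with mean $\bar w\in[1,2]$ and all exponential moments.

Rescale the unit cube to a cube $\Omega$ of volume $V=\lambda p$, and put $\rho=1/p$. The positives $\Pi$ and the negatives $\Xi$ are independent weighted Poisson processes. Their intensities are $f=m/p\in[1,\Lambda]$ and $\rho-f$. Almost surely no two points share a coordinate value.

Let $k$ be the number of positives. We write $|\cdot|$ for volume and $\#$ for cardinality. Since $0\le T\le1$ and $\mathbb Ek=\rho V\,\mathbb EY$, it suffices to prove
$$\rho\,|\{T>0\}|\le(1-c)\,\mathbb Ek\qquad\text{whp}.\tag{2}$$
Here *whp* means with probability at least $1-e^{-bV}$ for all large $V$, where $b>0$ may depend on all fixed parameters. The letter $C$ denotes constants depending only on $d$ and $\Lambda$. All estimates are uniform in $f$.

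For a region or a node, let $S$ be the weight of its positives. Let $M$ be its total weight divided by $\rho\bar w$, and let $M^-$ be the contribution of the negatives to $M$. For a fixed region $Q$, the variable $M(Q)$ has mean $|Q|$ and variance at most $C|Q|/\rho$. Chernoff bounds give, whp,
$$V/2\le k\le2\Lambda V,\qquad S(\Omega)+M(\Omega)\le5\Lambda V.\tag{3}$$

### Anchored trees

An optimal cut always separates consecutive observations with different labels, a fact going back to Fayyad and Irani [12]. Indeed, along a maximal block of consecutive negatives, the score is strictly convex in $N_L$. An interior cut is therefore beaten by an end of the block. That end is a nontrivial split, since the trivial split has the least possible score $S^2/N$. Exchanging the labels changes the score by a constant, so the same holds for blocks of positives.

An *anchored tree* has nodes $(B,A)$, where $B$ is a closed box, possibly flat, and $A\subseteq\Pi\cap B$. Its root is $(\Omega,\Pi)$. A cut consists of an *anchor* $a\in A$, a direction $j$ and a side. It splits $B$ along $x_j=a_j$, sends $a$ to the chosen side, and sends the other positives according to their positions.

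No triple (anchor, direction, side) may be used twice. Thus each positive anchors at most $2d$ cuts. A cut is *proper* if both children have positive volume. We identify a cut with the node $u$ at which it is made, and write $B_u$ for that node's box.

A positive on the boundary of $B_u$ must anchor a cut above $u$. There are at most $2d$ such positives. Every positive in the interior of $B_u$ belongs to the node.

Move each CART threshold to its adjacent positive. This gives the *anchored CART tree*, in which $(B,A)$ holds exactly the observations $A\cup(\Xi\cap B)$ of the original node. From now on, boxes are anchored boxes. We say *true* threshold or *true* leaf for the original ones.

For a cut $u$ and a finite set $\xi$, consider the box of the child that does not receive the anchor. The *gap* $G_u(\xi)$ consists of the points of this box that are strictly closer to the cutting hyperplane than every point of $\xi$ in the box. Put $G_u=G_u(\Xi)$. In the CART tree, **the true threshold bisects $G_u$**.

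## 3. Two probabilistic tools

A *coloured* tree has one of four colours on each node. Colours will specify sets of nodes.

Given $\Pi$, a coloured anchored tree is determined by its *code*: its shape, directions, sides, colours, and the number of positives in each leaf. Indeed, these data determine the rank of each anchor in its node. This resembles the enumeration of guillotine partitions in [1].

**Lemma 1.** Let $\psi(\gamma)=C\gamma\log(2+1/\gamma)$, with $C$ sufficiently large. For fixed $\gamma>0$ and large $V$:

(a) If $k\le2\Lambda V$, there are at most $e^{\psi(\gamma)V}$ codes with at most $\gamma V$ cuts. In particular, there are at most $e^{C_0V}$ codes in all, where $C_0=\psi(4d\Lambda)$.

(b) Associate a set $E_\tau$ of configurations with each coloured tree of cuts $\tau$, described with the locations of its anchors. Suppose $\mathbb P((\Pi,\Xi)\in E_\tau)\le\pi$ for every deterministic $\tau$. Then, with probability at least $1-\pi e^{\psi(\gamma)V}$, no coloured anchored tree with at most $\gamma V$ cuts satisfies $(\Pi\setminus\text{anchors},\Xi)\in E_\tau$.

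*Proof.* With $\ell=\lfloor\gamma V\rfloor$, the number of codes is at most
$$C^{\ell+1}\binom{k+\ell}{\ell}\le C^{\ell+1}(1+1/\gamma)^\ell(1+\gamma)^k .$$
This gives (a). Since $\mathbb E(1+\gamma)^k\le e^{\gamma\Lambda V}$, the expected number of these trees is also at most $e^{\psi(\gamma)V}$.

Whether a list of cuts forms an anchored tree depends only on its anchors. The multivariate Mecke formula [14, Chapter 4] expresses the expectation of a sum over distinct Poisson points as an integral against their intensities. In that integral, the remaining points have the original Poisson law. So the expected number of trees satisfying the event in (b) is at most $\pi$ times the expected number of trees. ∎

The next lemma says that an empty region determined by $\nu$ negatives has volume at most about $\nu/\rho$. The thinning argument is in the spirit of stable sample compression [6].

**Lemma 2.** Fix $\theta\in(0,1/2]$. Let $\mathcal F$ be a family of at most $e^{\theta^2V}$ triples $(\tau,\mathcal C,\mathcal L)$, determined by $\Pi$ and the seeds. Here $\tau$ is an anchored tree, $\mathcal C$ a set of its cuts and $\mathcal L$ a set of its leaves. Put
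$$U(\xi)=\bigcup_{u\in\mathcal C}G_u(\xi)\ \cup\bigcup_{u\in\mathcal L}B_u,\qquad \nu=\#\mathcal C+\sum_{u\in\mathcal L}\#(\Xi\cap B_u).$$
Then whp every member of $\mathcal F$ satisfies
$$(\rho-\Lambda)\,|U(\Xi)|\le(1+\theta)\nu+2\theta V.$$

*Proof.* Condition on $\Pi$ and the seeds, and fix a triple. Delete each negative independently with probability $\theta$. The retained points $\Xi'$ and the deleted points $\Xi''$ are independent Poisson processes.

Given $\Xi$, with probability at least $(1-\theta)^\nu$ we retain all negatives that bound the specified gaps or lie in the specified leaves. In that case $U(\Xi')=U(\Xi)$, and this set misses $\Xi''$. Hence
$$\mathbb E\big[(1-\theta)^\nu e^{\theta(\rho-\Lambda)|U(\Xi)|}\big]\le\mathbb E\big[\mathbf 1_{\{\Xi''\cap U(\Xi')=\emptyset\}}e^{\theta(\rho-\Lambda)|U(\Xi')|}\big]\le1.$$
Apply Markov's inequality at level $e^{2\theta^2V}$, take a union bound, and use $-\log(1-\theta)\le\theta+\theta^2$. ∎

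## 4. There are few large nodes

CART tends to cut near the ends of a node [8, 9]. We must exclude the possibility that long chains of such cuts consume a fixed fraction of the positives.

**Proposition 3.** For every $\delta\in(0,1)$ there are $K\ge1$ and $\rho_0$, depending only on $\delta,d,\Lambda$, such that the following holds for $\rho\ge\rho_0$. Whp, the anchored CART tree has at most $\delta V$ nodes of volume at least $K$.

*Proof.* It suffices to obtain the bound $C\delta V$. We choose constants in the order $R,H,\kappa,\rho_0,\gamma,K$.

**Step 1: typical positives.** Fix a direction $j$ and an open box $P$. Parametrize $x_j$ by the volume of the part of $P$ to its left. For an interval $I$, let $P(I)$ be the corresponding slab. Its *core* $P^\circ(I)$ is obtained by removing a fraction $\kappa$ from both ends of each of the other sides.

Consider a positive $a\in P$ with parameter $t$, and put $S_h=S(P((t,t+h]))$. Call $a$ *typical in $P$* if $[t-1,t+H]$ lies in the parameter range of $P$ and the following hold.

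* **(T1)** We have $w_a\le R$, the slab $P([t-1/R,t))$ has no positive, and $M(P^\circ((t-1/R,t)))\ge1/(2R)$.
* **(T2)** All positives of $P((t,t+H])$ lie in its core, and for $h=1,\dots,H$,
$$h-1\le M(P^\circ((t,t+h]))\le M(P((t,t+h]))\le h+1.$$
* **(T3)** There is no $\mu\ge0$ such that $|S_h-\mu h|\le7R^2(1+\mu)\sqrt h$ for all $h=1,\dots,H$.

We claim that the constants can be chosen, with $R\ge1/\delta$, so that a positive inserted at any fixed location with its window in range is atypical with probability at most $\delta/(4\Lambda)$.

First take $R$ large, which handles the first two requirements of (T1).

Next take $H\ge196R^4$. With probability tending to one as $H\to\infty$, we have $S_H\le3\Lambda H$. On this event, any $\mu$ witnessing the failure of (T3) satisfies $\mu H\le S_H+(1+\mu)H/2$, so $\mu\le1+6\Lambda$. The failure of (T3) then implies
$$|S_{3h}-2S_{2h}+S_h|\le CR^2\sqrt h\qquad\text{for all }h=4^i\le H/3.$$
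These second differences are independent, since they depend on disjoint slabs. Each is compound Poisson, with variance between $2h$ and $Ch$ and with jumps of bounded third absolute moment. By the central limit theorem, for large $h$ each inequality has probability bounded away from one, whatever the mean and uniformly in $f$. Thus (T3) fails with probability tending to zero as $H\to\infty$.

Finally, a small $\kappa$ and then a large $\rho_0\ge R$ handle the remaining requirements, by Markov's and Chebyshev's inequalities. This proves the claim.

Now take a deterministic family of at most $\gamma V$ disjoint open boxes in $\Omega$, where $\gamma\le\delta/(4\Lambda(H+1))$. By the Mecke formula, the expected number of atypical positives in them is at most $\delta V/2$.

Divide the boxes into slabs of unit volume, allowing one shorter slab per box. There are at most $2V$ slabs. Let $Z_i$ count the atypical positives in slab $i$. Each $Z_i$ is dominated by a Poisson$(\Lambda)$ variable, and the $Z_i$ split into $H+2$ classes of independent variables. Hölder's inequality gives, for $0<z\le1/(H+2)$,
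$$\mathbb Ee^{z\sum Z_i}\le\exp\big(z\delta V/2+C(H+2)z^2V\big).$$
Consequently,
$$\mathbb P(\text{more than }\delta V\text{ atypical positives})\le e^{-b_1V},\tag{4}$$
where $b_1>0$ does not depend on $\gamma$ or $\rho$. Decrease $\gamma$ so that $\psi(\gamma)\le b_1/2$.

**Step 2: a coarse description of the large nodes.** Call a node *large* if its volume is at least $K$, and *small* otherwise. The large nodes form a subtree with at most $V/K$ leaves. It splits into at most $2V/K$ downward paths in which every node except the last has exactly one large child. Call the other child *discarded*. Discarded children have disjoint interiors and hold disjoint sets of observations.

Divide each path into *runs*. Start a new run whenever the volume falls below $1-\kappa$ times that of the current run's first node. Each such break accounts for discarded volume at least $\kappa K$. So the number of runs satisfies
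$$J\le3V/(\kappa K).$$

In a run $u_0,\dots,u_r$, each cut before $u_r$ moves one of the $2d$ faces inward. Keep only the last cut moving each face, in the original order. These cuts still lead from $u_0$ to $u_r$, because the last cut on a face removes everything that earlier cuts on that face removed. Keep also the cut at $u_r$, if there is one.

Doing this for all runs gives a *coarse* anchored tree with at most $(2d+1)J$ cuts. Colour its nodes to indicate the first and last nodes of the runs.

Fix the left face in direction $j$; the other faces are treated symmetrically. The *strip* of a run is the closed part of $B_{u_0}$ to the left of $B_{u_r}$. It contains the anchor of every cut before $u_r$ in the run that moves this face. Strips of different runs have disjoint interiors, since each is covered by its own run's discarded children.

Slice each strip perpendicular to direction $j$ through every coarse anchor it contains. Call the interiors of the resulting boxes *pieces*. A strip has at most $2d$ coarse anchors on its boundary, and each coarse anchor is interior to at most one strip. So there are at most $2(2d+1)J$ pieces. Choose $K$ so that $2(2d+1)J\le\gamma V$.

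The pieces are determined by the coloured coarse tree and contain none of its anchors. Every positive of a strip that is not a coarse anchor lies in a piece. Apply Lemma 1(b) and (4), taking $E_\tau$ empty when this recipe does not produce at most $\gamma V$ disjoint boxes. Whp, the pieces contain at most $\delta V$ atypical positives.

**Step 3: a typical anchor forces a substantial cut.** Let $a$ be typical in its piece $P$, with parameter $t$. Let $u$ be the first cut of the run that moves our face and is anchored at $a$. Write $(S_*,M_*)$ for the masses of its discarded child. We claim that $\max(S_*,M_*)>R$.

Suppose not. The left face of $B_u$ is either that of the strip or passes through an earlier anchor $a'\ne a$ in the strip. By (T1), it lies to the left of $t-1/R$. The cross-section of $B_u$ contains the core cross-section, because $|B_u|\ge(1-\kappa)|B_{u_0}|$. Thus $M_*\ge1/(2R)$ by (T1). By (T2), the other child has $M$-mass at least $H-1\ge M_*$.

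Put $\mu=S(u)/M(u)$. Up to an increasing affine transformation, the score of a cut at $u$ is
$$\Delta=(S_L-\mu M_L)^2\,(1/M_L+1/M_R).$$
The chosen cut therefore has $\Delta\le4R^3(1+\mu)^2$.

Compare it with the cut at $t+h$, for $h=1,\dots,H$. This split is available to CART: direction $j$ is a candidate, $a$ lies to its left, and the observations of $u_r$ lie to its right. By (T1) and (T2), its left child satisfies
$$|S_L-S_h|\le2R,\qquad|M_L-h|\le3R,\qquad M_L\le4Rh.$$
Optimality of the chosen cut gives $|S_L-\mu M_L|\le4R^2(1+\mu)\sqrt h$. Hence $|S_h-\mu h|\le7R^2(1+\mu)\sqrt h$ for every $h\le H$. This contradicts (T3) and proves the claim.

By (3), at most $5\Lambda V/R\le5\Lambda\delta V$ typical positives anchor such cuts. The remaining anchors are atypical or coarse, and there are at most $2\delta V$ of them. Each positive anchors at most two cuts in direction $j$. Summing over the $2d$ faces and adding the last nodes of the runs gives at most $C\delta V$ large nodes. ∎

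## 5. Almost all cuts are determined by the positives and the seeds

For a node $(B,A)$ with $|B|>0$, *normalize* $B$ to the unit cube by a coordinatewise affine map. Define the *ideal score* of a proper cut at or below this node as
$$S_L^2/|B_L|+S_R^2/|B_R|,$$
using normalized volumes. Call the node *$\varepsilon$-generic* if the following hold after normalization.

* In each direction, distinct values among $0$, $1$ and the coordinates of $A$ differ by at least $\varepsilon$.
* At every node obtainable from $(B,A)$ by zero or more anchored cuts, the ideal scores of distinct proper cuts differ by at least $\varepsilon$.

Call it *$(\varepsilon,\zeta)$-regular* if it is $\varepsilon$-generic, $1\le S\le1/\varepsilon$, $|B|\ge\varepsilon$, and
$$\big|M^-(Q)-|Q|\big|\le\zeta|B|\qquad\text{for every box }Q\subseteq B.\tag{5}$$
Throughout, we take $\zeta<\varepsilon^d/(s+1)$. Then (5) implies that any sub-box of normalized volume at least $\varepsilon^d$ holds more than $s$ negatives, as one sees by dividing it into $s+1$ equal boxes.

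**Proposition 4.** For every $\delta\in(0,1)$ there is $\varepsilon=\varepsilon(\delta,d,\Lambda)\in(0,1)$ such that the following holds for each such $\zeta$ and all large $\rho$. Whp, the anchored CART tree has a set of pairwise incomparable $(\varepsilon,\zeta)$-regular nodes that hold all but $\delta V$ positives, and whose subtrees contain all but $\delta V$ cuts.

*Proof.* Put $\delta_1=\delta/(4d+1)$ and take $K$ from Proposition 3 for $\delta_1$. The cuts at large nodes form the *top tree*. Whp it has at most $\delta_1V$ cuts, and so at most $V$ leaves.

There is $\beta>0$ such that, whp, every set of top leaves of total volume at most $4\beta V$ holds at most $\delta_1V$ positives other than top anchors. This follows from Lemma 1(b), with colours specifying the set, and the bound
$$\mathbb P\big(\mathrm{Poisson}(4\Lambda\beta V)\ge\delta_1V\big)\le(4e\Lambda\beta/\delta_1)^{\delta_1V}.$$
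Put $K_1=5\Lambda K/\beta$ and require $\varepsilon\le\min(\beta,1/K_1)$. We show that each of the following four classes of top leaves has total volume at most $\beta V$, whp.

*(i) Leaves with $|B|<\varepsilon$.* There are at most $V$ of them.

*(ii) Leaves with $|B|<K$ and $S>K_1$.* By (3), there are at most $\beta V/K$ of them.

*(iii) Leaves with $0<|B|<K$ and $S\le K_1$ that are not $\varepsilon$-generic.* Condition on $k\le2\Lambda V$ and on the weights of the positives. The joint density of their locations is at most $\Lambda^k$ times the uniform density. We may therefore work with uniform locations, at the cost of this factor.

Fix a code. Condition on the identities of its anchors, the assignment of positives to leaves, and the coordinate values used as cut positions. The only constraint on the remaining, *free*, coordinates is that each positive lies in its leaf's box. So they are independent and uniform on the corresponding sides.

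The normalized leaf configurations are thus independent. For $S\le K_1$, each has one of finitely many laws, determined by its weights and by which points lie on which faces.

Under each of these laws, distinct proper cuts at an obtainable node have distinct ideal scores almost surely. To see this, fix the order of the free coordinates in each direction. The scores are then rational functions of these coordinates, and it suffices to show that they are different functions.

The position $a_j$ of a proper cut is a free coordinate. That cut's score is strictly convex in $a_j$, while the score of a cut with another anchor or direction does not involve $a_j$. If two cuts differ only in the side receiving the anchor, their score difference is proportional to $\alpha/t-\alpha'/(1-t)$. Here $t$ is the relative position of the cut and $\alpha,\alpha'>0$. In neither case is the difference identically zero.

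Hence each such leaf fails to be $\varepsilon$-generic with probability at most some $\pi(\varepsilon)$, where $\pi(\varepsilon)\to0$ as $\varepsilon\to0$. Use colours to specify the failing leaves. By Lemma 1(a), the probability that some anchored tree has at least $\beta V/K$ of them is at most
$$\Lambda^{2\Lambda V}e^{C_0V}\pi(\varepsilon)^{\beta V/K}.$$
Fix $\varepsilon$ so that this is at most $e^{-V}$.

*(iv) Leaves with $|B|\ge\varepsilon$ that violate (5).* For a fixed $B$, approximate its sub-boxes from inside and outside on a finite grid. Chernoff bounds show that, for large $\rho$, (5) fails with probability at most $C_\zeta e^{-2c_\zeta\rho|B|}\le e^{-c_\zeta\rho|B|}$, where $c_\zeta>0$.

Given $\Pi$, these failures are independent across the leaves of a fixed anchored tree. So the probability that some tree has failing leaves of total volume at least $\beta V$ is at most $\exp(C_0V-c_\zeta\rho\beta V)$. This is at most $e^{-V}$ for large $\rho$.

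Now consider a top leaf that holds a positive and lies in none of the four classes. It cannot be large, since it would then be a CART leaf with a positive and more than $s$ negatives. It is therefore regular. These regular leaves miss at most $2\delta_1V$ positives. At most $\delta_1V+2d\cdot2\delta_1V=\delta V$ cuts lie outside their subtrees. ∎

Define the *ideal tree* below a generic node as follows. Stop at flat nodes and at nodes without positives. At every other node, use the candidate set supplied by its seed.

* If some positive of the node lies on a face perpendicular to a candidate direction, separate a heaviest such positive into a flat child. Use the given tie rule. Call this cut *isolating*.
* Otherwise, take the proper cut of largest ideal score in a candidate direction.

The ideal tree does not depend on $\Xi$.

**Lemma 5.** Given $\varepsilon$ and $s$, if $\zeta$ is small enough and $\rho$ is large enough, the anchored CART subtree of an $(\varepsilon,\zeta)$-regular node is its ideal tree. Each of its positives ends alone in a leaf created by an isolating cut.

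*Proof.* Let $B$ be the regular node's box. Every non-flat descendant has normalized volume at least $\varepsilon^d$. It therefore has more than $s$ negatives, and CART splits it if it holds a positive.

The anchored cuts that split its observations nontrivially are exactly the proper cuts and the isolating cuts. They give distinct splits.

By (5), the score of a proper cut, multiplied by $\rho\bar w|B|$, tends to its ideal score as $\zeta\to0$ and $\rho\to\infty$. The convergence is uniform for fixed $\varepsilon$. So proper cuts are ordered by their ideal scores, and their actual scores tend to zero.

A cut isolating a positive of weight $w$ has score
$$w+\frac{(S-w)^2}{N-w}=w+o(1),$$
which depends on the cut only through the integer $w\ge1$. The list of maximizers is therefore the one prescribed by the ideal rule. Induction down the tree proves the lemma. ∎

## 6. A fixed fraction of the leaves shrink

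For a cut $u$, let $\sigma(u)$ be the $(d-1)$-dimensional volume of the cross-section of $B_u$ perpendicular to the cut's direction. Call a positive $a$ *$\eta$-shrunk* if the last cut $v$ on its path and some earlier cut $u$ are both anchored at $a$, have the same direction, and satisfy
$$\sigma(v)\le(1-\eta)\,\sigma(u).$$

The next lemma is the only place where `mtry` $<d$ is used.

**Lemma 6.** There are $c_1,\eta>0$, depending only on $d$ and $\Lambda$, such that for large $\rho$, whp at least $c_1V$ positives are $\eta$-shrunk.

*Proof.* Start a *trial* at every cut whose anchor $a$ has not been an anchor before. Let $j$ be its direction. Follow $a$ through the next $4d$ cuts, or until it reaches a leaf. The trial *succeeds* if the candidate sets met on the way obey these rules:

1. Up to and including the next proper cut, they omit $j$.
2. After that cut, whose direction we call $i\ne j$, they contain $j$ and omit $i$.

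Since $1\le\mathtt{mtry}<d$, each requirement is met with conditional probability at least $2^{-d}$. So a trial succeeds with conditional probability at least $q=2^{-4d^2}$.

Condition on the observations, and group the trials by their starting depth modulo $4d+1$. Trials in one group use disjoint sets of seeds. When they are revealed in order of depth, each has conditional success probability at least $q$.

Put $c_1=q/(20(4d+1))$. By binomial domination, whp every group with at least $V/(4(4d+1))$ trials has at least $2c_1V$ successes.

Apply Proposition 4 with $\delta=c_1$, and let $\eta$ be the resulting $\varepsilon$. Choose $\zeta$ and $\rho$ so that Lemma 5 applies. Every positive in a regular node is eventually an anchor, so there are at least $k-c_1V\ge V/4$ trials. Some group therefore has at least $2c_1V$ successes, and at least $c_1V$ of these start inside regular subtrees.

Consider one of them. Its starting cut is proper and leaves $a$ on exactly one face, perpendicular to $j$. While $j$ is omitted, $a$ cannot be isolated. An isolating cut removes one boundary positive and creates no new one. So within $2d$ cuts there is a proper cut, in a direction $i\ne j$. By genericity, it multiplies the cross-section perpendicular to $j$ by at most $1-\eta$.

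From then on $j$ is a candidate, so every cut is isolating until $a$ itself is isolated. This takes at most $2d$ further cuts. The point $a$ lies only on faces perpendicular to $j$ or $i$, and $i$ is omitted. Hence $a$ is isolated in direction $j$, and it is $\eta$-shrunk. ∎

## 7. Proof of the theorem

Fix $c_1$ and $\eta$ from Lemma 6. Let $\delta>0$ be small, to be chosen below, and put $\theta=\sqrt{2\psi(\delta)}$. Take $\varepsilon$ from Proposition 4 for this new $\delta$.

Choose $\zeta$ small enough for Lemma 5, and so that $\omega=\zeta\varepsilon^{-d}$ satisfies
$$(1+\omega)^{d-1}\le(1+\delta)(1-2d\omega/\varepsilon).\tag{6}$$
Take $\rho$ large. We work on the whp events above, together with the whp event $k\le\mathbb Ek+\delta V$.

### Four regions

Remove from the anchored CART tree everything below the regular nodes given by Proposition 4, and mark those nodes by a colour. The resulting tree $\tau_0$ has at most $\delta V$ cuts. By Lemma 5, the whole anchored CART tree is recovered by growing ideal trees below the marked leaves of $\tau_0$.

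For a positive $a$ in a marked leaf, let $v(a)$ be its isolating cut. Let $u(a)$ be the earlier cut anchored at $a$ in the same direction. Define:

* $\mathcal C_0$, the cuts of $\tau_0$, and $\mathcal L_0$, its unmarked leaves that hold a positive;
* $\mathcal C_1$, the cuts $v(a)$;
* $\mathcal C_2$, the cuts $u(a)\notin\mathcal C_0$ for which $a$ is not $\eta$-shrunk;
* $\mathcal C_3$, the cuts $u(a)\notin\mathcal C_0$ for which $a$ is $\eta$-shrunk.

By Lemma 6 and $\#\mathcal C_0\le\delta V$,
$$\#\mathcal C_1\le k,\qquad\#\mathcal C_2+\#\mathcal C_3\le k,\qquad\#\mathcal C_3\ge(c_1-\delta)V.\tag{7}$$

For $i=1,2,3$, let $U_i$ be the union of the gaps of $\mathcal C_i$. Let $U_0$ be the union of the gaps of $\mathcal C_0$ and the boxes of $\mathcal L_0$.

The completed tree and these sets of cuts and leaves are functions of $\tau_0$, $\Pi$ and the seeds. Let $\tau_0$ range over all coloured anchored trees with at most $\delta V$ cuts and $\varepsilon$-generic marked leaves. By Lemma 1(a), this gives a family of at most $4e^{\psi(\delta)V}\le e^{\theta^2V}$ triples, and the family does not depend on $\Xi$.

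So Lemma 2 applies to the actual tree. Each member of $\mathcal L_0$ is a CART leaf holding a positive, and therefore has at most $s$ negatives. Whp,
$$(\rho-\Lambda)|U_0|\le C(s\delta+\theta)V,\qquad(\rho-\Lambda)|U_i|\le(1+\theta)\,\#\mathcal C_i+2\theta V\quad(i=1,2,3).\tag{8}$$

### The gaps are almost disjoint

Consider a cut $u$ in the subtree of a marked node with box $B$. Its gap contains no negative, so $|G_u|\le\zeta|B|$ by (5). Its normalized cross-section is at least $\varepsilon^{d-1}$, so its normalized width is at most $\omega\varepsilon$.

The gap of an ancestor with the same direction meets $G_u$ in a null set. Indeed, $G_u$ lies between two observations on the same side of that ancestor's gap. The gap of an ancestor in this subtree with another direction covers at most a fraction $\omega$ of $G_u$.

The subtree has at most $2d/\varepsilon$ cuts, and gaps of incomparable nodes meet in null sets. Therefore
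$$(1-2d\omega/\varepsilon)\sum_{u\in\mathcal C_i}|G_u|\le|U_i|\qquad(i=1,2,3).\tag{9}$$

### The volume of the positive leaves

Apart from a null set, a point $x\notin U_0$ reaches the same leaf of $\tau_0$ under the true thresholds as under the anchored ones. If also $T(x)>0$, this leaf is a marked node $(B,A)$. Then $x\in B\cap L_a$ for some $a\in A$, where $L_a$ is the true leaf of $a$.

Write $u=u(a)$ and $v=v(a)$, and let $j$ be their direction. In direction $j$, the distances from $a$ to the two faces of $L_a$ are half the widths of $G_u$ and $G_v$.

In any other direction, each face of $B_v$ either lies on a face of $B$ or was set by a cut in this subtree. In the second case, its normalized distance from the true threshold is at most $\omega\varepsilon/2$. So the side of $B\cap L_a$ is at most $1+\omega$ times that of $B_v$. It follows that
$$|B\cap L_a|\le\frac{(1+\omega)^{d-1}}2\Big(|G_v|+\frac{\sigma(v)}{\sigma(u)}\,|G_u|\Big).\tag{10}$$
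If $u\in\mathcal C_0$, the second term can be dropped, because that side of the leaf lies outside $B$.

The ratio $\sigma(v)/\sigma(u)$ is at most 1, and it is at most $1-\eta$ for $u\in\mathcal C_3$. Summing (10) and using (6) and (9),
$$|\{T>0\}|\le|U_0|+\frac{1+\delta}2\Big(|U_1|+|U_2|+(1-\eta)|U_3|\Big).$$
Substituting (7) and (8) gives
$$(\rho-\Lambda)\,|\{T>0\}|\le\mathbb Ek-\tfrac12\eta c_1V+C(s\delta+\theta)V.$$

The constants $\eta$ and $c_1$ were fixed before $\delta$, and $\theta\to0$ as $\delta\to0$. Choose $\delta$ so that $\theta\le1/2$ and the last term is at most $\eta c_1V/8$. Since $\mathbb Ek\le\Lambda V$, for all sufficiently large $\rho$ we obtain
$$\rho\,|\{T>0\}|\le\Big(1-\frac{\eta c_1}{4\Lambda}\Big)\mathbb Ek\qquad\text{whp}.$$
This is (2) with $c=\eta c_1/(4\Lambda)$, and it proves (1).

Finally, let $W_n$ be the proportion of trees in the forest for which $\int T>(1-c)\,\mathbb EY$. Then $\mathbb EW_n\le e^{-bn'}$ and
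$$\int F_n\le(1-c)\,\mathbb EY+W_n.$$
Taking expectations gives the bound on the bias. Jensen's inequality gives the bound on the quadratic risk. Markov's inequality for $W_n$, together with $\|F_n-m\|_{L^1}\ge\mathbb EY-\int F_n$, gives the last assertion. ∎
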